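# Electric dipole decays of the p-wave heavy baryons $\Lambda_{Q1},\Lambda^*_{Q1}$ in the leading order of the heavy quark expansion

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that $\Lambda_{Q1},\Lambda^*_{Q1}\to\Lambda_Q\gamma$ is allowed in the limit $m_Q\to\infty$, where an earlier light cone sum rule found it forbidden. An exact identity reduces the photon correlator to the $\Lambda_Q$ two-point function and one insertion of the chromoelectric field. We calculate this insertion in closed form at ${\cal O}(\alpha_s)$ for a real photon of any energy, and we include the twist three photon wave function. The resulting sum rule ties the dipole amplitude to the semileptonic Isgur-Wise function, $d=\sigma(1)\,(e_l\beta-e_Q/m_Q)$, where $e_l$ is the light quark charge and $\beta=(0.77\pm0.15)$ GeV$^{-1}$. The ratio of the charged to the neutral $\Xi_c(2815)\to\Xi_c\gamma$ width is $0.08^{+0.06}_{-0.04}$, in agreement with the Belle limit. Normalizing to the neutral mode, we find $\Gamma(\Lambda_{c1},\Lambda^*_{c1}\to\Lambda_c\gamma)=13^{+12}_{-8},\,18^{+16}_{-11}$ keV and $\Gamma(\Lambda_{b1},\Lambda^*_{b1}\to\Lambda_b\gamma)=29^{+20}_{-15},\,31^{+22}_{-16}$ keV.

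PACS Indices: 14.20.Lq, 14.20.Mr, 13.40.Hq, 11.55.Hx

## I. Introduction

The lowest p-wave doublet $\Lambda_{Q1}(\frac12^-)$, $\Lambda^*_{Q1}(\frac32^-)$ is now established for both heavy flavors, as $\Lambda_c(2595)$, $\Lambda_c(2625)$ and $\Lambda_b(5912)$, $\Lambda_b(5920)$ [1]. Radiative decays have been seen for its strange partners. Belle found $\Gamma(\Xi_c(2815)^0\to\Xi_c^0\gamma)=320\pm45^{+45}_{-80}$ keV, while the charged mode lies below 80 keV [2].

The transition to $\Lambda_Q\gamma$ has been studied in many approaches. In chiral perturbation theory its coupling is a free parameter [3]. In the bound state picture [4], in the combined heavy quark and large $N_c$ expansion [5] and in quark models [6–8] it is an ordinary dipole transition, governed by constituent masses. The predicted $\Lambda_c$ widths range from almost zero to more than 100 keV.

Light cone QCD sum rules (LCQSR) led to a different conclusion. Zhu [9] found that the light quarks do not contribute at all. The decay would then be forbidden for $m_Q\to\infty$, with widths of 36 and 48 keV for charm and about 1 keV for bottom. The recent systematic LCQSR study [10] also lists no $\Lambda_b\gamma$ mode for this ($\lambda$-mode) doublet. It assigns the observed states to a $\rho$-mode doublet, with widths $34^{+64}_{-30}$ and $65^{+130}_{-55}$ keV; see [11] for charm. A sum rule in full QCD [12] makes the charged $\Xi_c(2790)$ width larger than the neutral one, opposite to the data. All these sum rules are of lowest order in $\alpha_s$.

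In this work we show that the selection rule of [9] does not hold, and we calculate the missing leading order coupling. We divide its sum rule by that for the Isgur-Wise function $\sigma$ of $\Lambda_b\to\Lambda_{c1}\ell\bar\nu$ [13]. Ratios of this kind are familiar from heavy meson form factors [14]. Here the overlap amplitudes cancel, and so do the radiative corrections to the two-point function. A proportionality between $d$ and $\sigma$ is elementary in a nonrelativistic two-body model. What is new is its derivation from QCD correlators, with no constituent mass and with the corrections calculated.

Section II defines the couplings and correlators. Section III gives the exact identity and the power corrections, and Section IV the ${\cal O}(\alpha_s)$ corrections. The sum rule is analysed in Section V, the widths follow in Section VI, and Section VII discusses the limitations.

## II. The E1 coupling in HQET

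### A. Heavy quark effective theory

For $m_Q\to\infty$ the light quarks in $\Lambda_Q$ are in a state $|0\rangle$ with $j^P=0^+$ and energy $\bar\Lambda$. In the doublet they are in a state $|1,i\rangle$ with $j^P=1^-$ and energy $\bar\Lambda'$. The transition is pure E1. We write it as $H=-e\,{\bf d}\cdot{\bf E}$ with $\langle1,i|d_j|0\rangle=d\,\delta_{ij}$, where $d$ is taken at the physical photon momentum $k$. For either member of the doublet

$$\Gamma=\frac43\,\alpha\,k^3d^2\,\frac{M_f}{M_i}.\tag{1}$$

The factor $M_f/M_i$ follows the convention of [9].

The Isgur-Wise function at zero recoil, $\sigma\equiv\sigma(1)$ [13], is the overlap with a slowly moving ground state:

$$\langle1,i|0;{\bf v}\rangle=i\sigma\,{\rm v}_i+{\cal O}({\bf v}^2).\tag{2}$$

It fixes the emission from the heavy quark, as is known for mesons [15]. In a time $dt$ the field changes the heavy quark velocity by $d{\bf v}=ee_Q{\bf E}\,dt/m_Q$. In the new rest frame the light quarks move with velocity $-d{\bf v}$, so they are excited with amplitude $-i\sigma\,d{\bf v}$. This must equal $ied\,{\bf E}\,dt$. The magnetic moment operator acts only on the heavy spin and cannot excite the light quarks at this order. Hence

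$$d=d_l-\frac{e_Q\,\sigma}{m_Q},\tag{3}$$

where $d_l$ is the light quark contribution.

### B. The interpolating currents

We work in Euclidean space and write $\hat x=x_\mu\gamma_\mu$, $\bar u=1-u$. The covariant derivative is $D_\mu=\partial_\mu-ie_qA_\mu-igA^a_\mu t^a$, with $e$ absorbed in $A_\mu$. The currents are

$$\eta_0=\phi_c h^c,\qquad \eta_i=(D_i\phi)_c\,h^c,\qquad \phi_c=\epsilon_{abc}\,u^{aT}C\gamma_5d^b .\tag{4}$$

The diquark $\phi$ has charge $e_l=e_u+e_d$. The p-wave currents of [9] are the spin $\frac12$ and $\frac32$ projections of $\eta_i$, up to a sign and a total derivative that has no overlap with the doublet at rest. We suppress the heavy spin and denote the overlap amplitudes of $\eta_0,\eta_i$ by $f_0,f_1$.

### C. The correlators

The photon is a plane wave $A_\mu=\delta_{\mu1}{\cal A}(x_4+ix_3)$. On the time axis its electric field is $E(t)=-i{\cal A}'(t)$. To first order in the field,

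$$\Pi_\gamma=\langle\eta_1(\tau)\,\bar\eta_0(0)\rangle_F=\int_0^\tau d\tau_1\,E(\tau_1)\,K_\gamma(\tau_1,\tau_2),\qquad\tau_2=\tau-\tau_1 .\tag{5}$$

The kernel $K_\gamma$ is the usual double Borel transform, with parameters $T_{1,2}=1/\tau_{1,2}$. We set $u=\tau_1/\tau$.

In the second correlator there is no photon. The heavy quark moves for a time $\tau_1$ with a small Euclidean velocity $\theta=-i{\rm v}_1$ and then rests for a time $\tau_2$. We write this correlator as $-\theta K_\sigma(\tau_1,\tau_2)$. At the hadron level,

$$K_\gamma=f_0f_1\,d_l\,e^{-\bar\Lambda\tau_1-\bar\Lambda'\tau_2}+\cdots,\qquad K_\sigma=f_0f_1\,\sigma\,e^{-\bar\Lambda\tau_1-\bar\Lambda'\tau_2}+\cdots .\tag{6}$$

## III. Photon emission from the light quarks

### A. An exact identity

Let $U(0,x)$ be the straight gauge link with the color and electric charge of $\phi$, and define

$$P(x)=\langle\phi^\dagger(0)\,U(0,x)\,\phi(x)\rangle .\tag{7}$$

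On the time axis this is the $\Lambda_Q$ two-point function $P(\tau)$. We write $\langle{\cal O}\rangle$ for (7) with an operator ${\cal O}$ inserted on the link.

Consider a real photon with momentum $q$ and polarization $\epsilon$. Since $\epsilon\cdot q=0$, a term in (7) linear in the field must have the form $(\epsilon\cdot x)\,w(x^2,q\cdot x)$. Gauge invariance requires it to vanish for $\epsilon\to q$, so $w=0$. Thus $P(x)$ has no linear term, for any $x$.

Now choose the Fock-Schwinger gauge $x\cdot A=x\cdot A^a=0$. Then $U=1$ and $A_\mu(x)=\int_0^1dv\,v\,x_\nu F_{\nu\mu}(vx)$, and likewise for the gluon. On the axis,

$$D_1\phi=\partial_1\phi+\tau\int_0^1dv\,v\,\big[e_lE(v\tau)+{\cal E}(v\tau)\big]\phi,\qquad{\cal E}=-igG^a_{41}T^a ,\tag{8}$$

where $T^a=t^a_u+t^a_d$. The first term contributes $\partial_1P$, which has no part linear in the field. Therefore

$$\boxed{\;\Pi_\gamma=\tau\int_0^1dv\,v\,\Big[e_l\,E(v\tau)\,P(\tau)+\langle{\cal E}(v\tau)\rangle_F\Big]\;}\tag{9}$$

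This holds to all orders in $\alpha_s$, with all condensates and for any light quark masses. Its first term gives

$$K_\gamma=e_l\,u\,P(\tau)+\cdots .\tag{10}$$

At small $\tau$ the insertion of ${\cal E}$ is suppressed by $\alpha_s$ or by powers of $\tau$. Hence $K_\gamma\to e_l\,uP_0$ at lowest order, with $P_0=6/(\pi^4\tau^6)$. This term depends on both Borel parameters, so it is not a single pole term. No spin or flavor selection rule can then forbid the $1^-\to0^+$ transitions when $e_l\ne0$.

The tensor and axial traces examined in [9] do vanish. What is missing there is the vector projection, which contains the phase of the quark propagator in the photon field. The covariant derivative in $\eta_i$ turns this phase into the field strength in (8). Perturbative emission is known to be important also for p-wave mesons [16].

### B. The correlator for the Isgur-Wise function

The bent heavy quark line ends at a transverse distance $\theta\tau_1$ from the axis. It differs from the straight link by the flux through a thin triangle, which gives the factor

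$$1-\theta\int_0^\tau ds\,h(s)\,{\cal E}(s),\qquad h(s)=\frac1\tau\min\big[s\tau_2,\ \tau_1(\tau-s)\big].$$

For the straight link, $\langle G_{\mu\nu}\rangle=0$ in the vacuum, because no antisymmetric tensor can be built from $x$ alone. So $D_1\phi$ gives $\partial_1P=\theta uP'(\tau)$, and

$$K_\sigma=-uP'(\tau)+\int_0^\tau ds\,h(s)Z(s),\qquad Z(s)=\langle\phi^\dagger(0)\,{\cal E}(s)\,D_1\phi(\tau)\rangle .\tag{11}$$

Links are understood in $Z$.

We average both kernels over $u$ and form one combination:

$$\bar K(\tau)=\int_0^1du\,6u\bar u\,K(u\tau,\bar u\tau),\qquad N=\bar K_\sigma+\frac1{e_l}\frac{d\bar K_\gamma}{d\tau}.\tag{12}$$

The weight is the lowest polynomial that vanishes at $u=0,1$, where the single pole terms sit. By (10) and (11), **the full two-point function cancels in $N$**. Only the insertions of ${\cal E}$ remain.

### C. Photon wave functions and condensates

For massless quarks, the link insertion at lowest dimension involves a single photon wave function. In the Minkowski conventions of [17],

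$$\langle\bar q(0)\,gG_{\mu\nu}(vx)\,i\hat x\,q(x)\rangle_F=e_qf_{3\gamma}\int{\cal D}\alpha\,{\cal V}(\alpha)\,(x\cdot\partial)F_{\mu\nu}\big((\alpha_q+v\alpha_g)x\big).\tag{13}$$

The function ${\cal V}$ is odd under $\alpha_q\leftrightarrow\alpha_{\bar q}$, and $\int{\cal D}\alpha\,(\alpha_q-\alpha_{\bar q}){\cal V}=\frac3{28}\omega^V_\gamma$.

We replace one quark propagator by this matrix element. The spin and color projections give $\frac14$ each, and $T^at^a_u=T^at^a_d=\frac23$. The result is

$$\langle{\cal E}(v\tau)\rangle_F=-\frac{\pi^2\tau^2}{12}\,e_lf_{3\gamma}P_0\int{\cal D}\alpha\,{\cal V}\;\frac{dE(u\tau)}{du}\Big|_{u=\alpha_q+v\alpha_g}.\tag{14}$$

After an integration by parts, the average (12) needs only

$$-\int_0^1dv\,v\int{\cal D}\alpha\,{\cal V}\;6\big(1-2\alpha_q-2v\alpha_g\big)=\frac9{28}\,\omega_\gamma^V .$$

So the shape of ${\cal V}$ does not enter, and

$$N_{\rm tw3}=-\frac{9\pi^2}{14}\,\frac{f_{3\gamma}\omega^V_\gamma}{\pi^4\tau^5}.\tag{15}$$

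The chirally odd wave functions need a second chirality flip. They first enter $K_\gamma$ at dimension six, as a term independent of $\tau$, which drops out of $N$.

The two-point function is standard [18]. With $a=-4\pi^2\langle\bar qq\rangle$ and a Gaussian nonlocal condensate,

$$\pi^4P=\frac6{\tau^6}+\frac{\langle g^2G^2\rangle}{128\tau^2}+\frac{a^2}{96}\,e^{-m_0^2\tau^2/8}.\tag{16}$$

From (8) and $\langle{\cal E}{\cal E}\rangle=-\langle g^2G^2\rangle/72$ we get $Z=-\tau\langle g^2G^2\rangle P_0/144$. The average of $\int h\,ds$ is $\tau^2/10$. This adds $-\langle g^2G^2\rangle/(240\pi^4\tau^3)$ to $\bar K_\sigma$.

## IV. The ${\cal O}(\alpha_s)$ corrections

### A. The quark propagator

Contracting ${\cal E}(s)$ with one gluon places each quark in the abelian field

$$b_\mu=-\frac{i\lambda}2\,\frac{X_\nu n_{\nu\mu}}{X^4},\qquad\lambda=\frac{8\alpha_s}{3\pi}.\tag{17}$$

Here $X$ is measured from the point of insertion, and $n_{41}=-n_{14}=1$ are the only nonzero components of $n$.

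The inversion $X'=X/X^2$ maps (17) to the constant field strength $f=-i\lambda n$. Let $S_0(r)=\hat r/(2\pi^2r^4)$ and $\hat f=\frac12f_{\mu\nu}\gamma_\mu\gamma_\nu$. The first order propagator in a constant field is

$$S'=\frac i2\,(X_2'fX_1')\,S_0(r')-\frac{i\,\{\hat r',\hat f\}}{16\pi^2r'^2},\qquad r'=X_1'-X_2' .$$

We transform back with $S_b=-\hat X_1S'\hat X_2/(X_1^4X_2^4)$ and obtain

$$S_b(x_1,x_2)=\frac\lambda{X_1^2X_2^2}\left[\frac12(X_2nX_1)\,S_0(r)-\frac{\hat r\,\hat n_2+\hat n_1\hat r}{16\pi^2r^2}\right],\tag{18}$$

where $r=x_1-x_2$, $\hat n=\gamma_4\gamma_1$ and $\hat n_j=\hat X_j\hat n\hat X_j/X_j^2$. A change $\delta S$ of one propagator changes the diquark correlator by

$$\delta P=\tfrac12\pi^2x^2\,{\rm tr}[\hat x\,\delta S]\,P_0 .\tag{19}$$

### B. The Isgur-Wise kernel

The second term of (18) has zero trace in (19). The derivative $\partial_1$ of the first term gives $-\lambda P_0/[s(\tau-s)^2]$ for the two quarks together. The field $b_1$ in $D_1$ gives $-\lambda P_0/(\tau-s)^3$. Hence

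$$Z(s)=-\lambda P_0\,\frac{\tau}{s(\tau-s)^3}.\tag{20}$$

We cut the integral in (11) at $\tau-s=1/\mu$ and set $\ell=\ln\mu\tau$. The linear divergence is $-\lambda\mu\,uP_0$. In $N$ it is equivalent to a shift of the binding energies, and it is dropped in the pole mass scheme. The correction is then

$$\delta K_\sigma=-\frac{\lambda P_0}\tau\,u\left[\ell+\ln\frac{\bar u}u-\frac u{2\bar u}\right],\qquad \delta\bar K_\sigma=-\frac{\lambda P_0}\tau\Big(\frac\ell2-1\Big).\tag{21}$$

### C. The photon kernel

We set $\tau=1$, so that $s=v$. When both ends lie on the axis, $\hat n_j=-\hat n$ and (18) vanishes. The photon and the gluon must therefore attach to the same quark:

$$\delta S=ie_q\int d^4w\,{\cal A}\,\big[S_0(x-w)\gamma_1S_b(w,0)+S_b(x,w)\gamma_1S_0(w)\big].\tag{22}$$

Put $R=x-w$ and $W=w-vx$. The first term requires the traces

$$\tfrac14{\rm tr}[\gamma_4\hat R\gamma_1\hat w]=(1-2w_4)w_1,\qquad \tfrac14{\rm tr}\Big[\gamma_4\hat R\gamma_1\Big(\hat w\hat n-\frac{\hat W\hat n\hat W}{W^2}\hat w\Big)\Big]=\frac{2v\bar v\,(w_2^2+w_3^2)}{W^2}.$$

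Summed over both quarks, it contributes to $\langle{\cal E}\rangle_F/P_0$

$$\frac{i\lambda e_l}{4\pi^2v}\int d^4w\,{\cal A}\left[\frac{(2w_4-1)w_1^2}{R^4W^2w^4}+\frac{\bar v\,(w_2^2+w_3^2)}{2R^4W^4w^2}\right].\tag{23}$$

We introduce Feynman parameters $\alpha_1,\alpha_2,\alpha_3$ for $R^2,W^2,w^2$, and define

$$u=\alpha_1+v\alpha_2,\quad y=u-v,\quad\xi=2u-1,\quad B=u\bar u,\quad V=v\bar v,\quad\zeta=B-V\alpha_2 .$$

After the shift $w=ux+l$ the denominator is $(l^2+\zeta)^5$. The wave vector is null, so $l_4+il_3$ survives the angular average only when it is contracted with the numerator. The expansion of ${\cal A}$ about $u$ therefore terminates:

$$\int d^4w\,\frac{{\cal A}\,(2w_4-1)w_1^2}{R^4W^2w^4}=\frac{\pi^2}2\int{\cal D}\alpha\;\alpha_1\alpha_3\Big(\frac{\xi{\cal A}}{\zeta^2}+\frac{{\cal A}'}\zeta\Big),$$

$$\int d^4w\,\frac{{\cal A}\,(w_2^2+w_3^2)}{R^4W^4w^2}=\pi^2\int{\cal D}\alpha\;\alpha_1\alpha_2\Big(\frac{{\cal A}}{\zeta^2}-\frac{{\cal A}''}{4\zeta}\Big).\tag{24}$$

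The second term of (22) follows from the reflection $x_4\to1-x_4$. This interchanges $v\leftrightarrow\bar v$ and $\alpha_1\leftrightarrow\alpha_3$, and it reverses the signs of $\xi$, ${\cal A}'$ and $n$.

Next we substitute $\alpha_1=(\zeta+uy)/\bar v$, $\alpha_3=(\zeta-\bar uy)/v$ and ${\cal D}\alpha=du\,d\zeta/V$. The sum of the two terms is

$$\frac{\langle{\cal E}\rangle_F}{P_0}=\frac{i\lambda e_l}{8V^3}\int_0^1du\int_{\zeta_0}^Bd\zeta\,\Big\{(\zeta+uy)(\zeta-\bar uy)\Big(\frac{\xi{\cal A}}{\zeta^2}+\frac{{\cal A}'}\zeta\Big)+(B-\zeta)\big[(1-2v)\zeta+y(2B+\xi y)\big]\Big(\frac{\cal A}{\zeta^2}-\frac{{\cal A}''}{4\zeta}\Big)\Big\},\tag{25}$$

with $\zeta_0=\max(\bar uy,-uy)$.

Write the inner integral as $C_0{\cal A}+C_1{\cal A}'+C_2{\cal A}''$. For $u>v$, with $L=\ln(u/y)$,

$$\begin{aligned}
C_0&=2\bar uv(\xi+v)-\xi(2B-V)L,\\
C_1&=\bar u^2v\big(u-\tfrac v2\big)+\xi y\bar uv-By^2L,\\
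C_2&=-\tfrac14\Big[(2v-1)\bar u^2v\big(u-\tfrac v2\big)-\xi(B+y^2)\bar uv+By(2B+\xi y)L\Big],\\
\int_u^1C_0\,du&=B(V-B)L+v\bar u^2\big(u+\tfrac v2\big).
\end{aligned}\tag{26}$$

For $u<v$ one replaces $(u,v)\to(\bar u,\bar v)$ and reverses the signs of $C_0$ and $C_2$.

At $u=v$ the last line of (26) equals $\frac32V^2$, which is symmetric under $v\leftrightarrow\bar v$. Hence $\int_0^1C_0\,du=0$, as gauge invariance requires. The function $C_2$ is continuous and vanishes at $u=0,1$. We may thus integrate by parts, with $\kappa=\int_u^1C_0+C_1-\partial_uC_2$:

$$\langle{\cal E}(v\tau)\rangle_F=-\frac{\lambda e_lP_0}{8V^3}\int_0^1du\,\kappa(u,v)\,E(u\tau),\tag{27}$$

$$\boxed{\;\kappa(u,v)=\frac14\left\{\big[2u\bar uv\bar v-(u-v)^2\big]\ln\frac u{u-v}+v\big[\bar u+(2u-1)\bar v^2\big]\right\},\quad u>v\;}\tag{28}$$

and $\kappa(u,v)=\kappa(\bar u,\bar v)$ for $u<v$. Together with (9), this is the complete ${\cal O}(\alpha_s)$ correction beyond that of $P$. No expansion in the photon energy has been made.

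The average over $u$ is elementary:

$$c(v)=\int_0^1du\,6u\bar u\,\kappa=\frac3{20}V(1+V+8V^2)-\frac12\big[p(v)\ln v+p(\bar v)\ln\bar v\big],\tag{29}$$

where $p(v)=v^4(35-98v+84v^2-24v^3)/10$.

For the $v$ integral we use $c(v)=c(\bar v)$ and the same cutoff $\varepsilon=1/(\mu\tau)$. The integrals $-\int_\varepsilon^1dt\,t^{-j}\ln(1-t)$ for $j=-1,0,1,2,3$ are

$$\frac34,\qquad1,\qquad\frac{\pi^2}6,\qquad\ell+1,\qquad\frac1\varepsilon+\frac\ell2-\frac14 .$$

The poles in $\varepsilon$ cancel, and

$$\delta\bar K_\gamma=-\frac{\lambda e_lP_0}8\int_0^{1-\varepsilon}dv\,\frac{v\,c(v)}{V^3}=-\frac{\lambda e_lP_0}8\Big(\frac58\ell+\frac7{16}+\frac{\pi^2}{12}\Big).\tag{30}$$

### D. Renormalization

The logarithms give an independent check. Expanding (18) for $s\to\tau$, we find

$${\cal E}(s)\,q(\tau)\to\frac{\lambda}{16(\tau-s)}\,(-3D_1+\hat nD_4)\,q ,$$

and therefore

$${\cal E}(s)\,\phi(\tau)\to\frac\lambda{\tau-s}\Big(-\frac16D_1\phi+\frac1{16}O_\rho\Big).\tag{31}$$

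Here $O_\rho$ is $\hat nD_4$ applied to each quark in turn, minus $\frac13D_1\phi$. It is a $\rho$-mode operator and does not contribute to $K_\sigma$ at tree level. The quark propagator in a plane wave [17] gives its photon kernel as $e_lP_0(\frac14-\frac u3)$ for $0<u<1$.

Eq. (31) then predicts the singularity $-\lambda e_lP_0(12u-1)/(64\bar v)$ for the kernel in (27). Indeed (28) gives $\kappa\to\bar v^2(12u-1)/8$ as $v\to1$. The coefficient $-\lambda/6$ also reproduces the logarithm in (21).

The first term of (31) has the covariant form $X_\nu n_{\nu\mu}D_\mu\phi/X^2$, and it produces the logarithm in both kernels with the same coefficient function. Passing from our cutoff to dimensional regularization thus multiplies both kernels by the same factor. The second term only specifies the renormalized p-wave current.

Inserting (21) and (30) in (12), we obtain

$$N_{\alpha_s}=\frac{18}{\pi^4\tau^7}\,\frac{\alpha_s}\pi\Big(\frac{10}9+\frac{\pi^2}{18}-\frac\ell{36}\Big).\tag{32}$$

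The small remaining logarithm is exactly the one due to $O_\rho$.

## V. The sum rule for the E1 coupling

### A. The final sum rule

By (6), the lowest states contribute to $\bar K_\gamma$ and $\bar K_\sigma$ with the same function $\chi(\tau)=\int du\,6u\bar u\,e^{-(u\bar\Lambda+\bar u\bar\Lambda')\tau}$. Their contribution to $N/\bar K_\sigma$ is $1-\Lambda_*d_l/(e_l\sigma)$, where

$$\Lambda_*=-\frac{\chi'}\chi\simeq\frac{\bar\Lambda+\bar\Lambda'}2-\frac{(\bar\Lambda'-\bar\Lambda)^2}{20T},\qquad T=\frac1\tau .$$

We model the higher states by duality [19] above a common threshold $s_0$. This multiplies each power $T^{j+1}$ by $F_j=1-e^{-s_0/T}\sum_{i=0}^j(s_0/T)^i/i!$. With (3), the result is

$$\boxed{\;d=\sigma\Big(e_l\beta-\frac{e_Q}{m_Q}\Big),\qquad\beta=\frac{1-\delta}{\Lambda_*}\;}\tag{33}$$

$$\delta=\frac{18\dfrac{\alpha_s}\pi\Big(\dfrac{10}9+\dfrac{\pi^2}{18}-\dfrac\ell{36}\Big)T^7F_6-\dfrac{9\pi^2}{14}f_{3\gamma}\omega_\gamma^V\,T^5F_4}{18T^7F_6+\dfrac7{1920}\langle g^2G^2\rangle T^3F_2+\dfrac{m_0^2a^2}{768T}\,e^{-m_0^2/8T^2}} .\tag{34}$$

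The numerator is complete at ${\cal O}(\alpha_s)$ and at dimension two. We treat $\ell$ as a constant; a change by one unit alters the bracket by less than 2%.

### B. Numerical analysis

We use the following input:

- $a=0.55$ GeV$^3$, $m_0^2=0.8$ GeV$^2$, $\langle g^2G^2\rangle=0.48$ GeV$^4$ and $s_0=(1.3\pm0.15)$ GeV, as in [9].
- $f_{3\gamma}=-(4\pm2)\times10^{-3}$ GeV$^2$ and $\omega^V_\gamma=3.8\pm1.8$ [17].
- $\bar\Lambda=0.81$ GeV and $\bar\Lambda'=1.10$ GeV, with a common error of 0.05 GeV, and the corresponding pole masses $m_c=1.38$ GeV and $m_b=4.78$ GeV [20].
- $\alpha_s=0.4\pm0.1$ and $\ell=1$.

At $T=0.4$ GeV and $s_0=1.3$ GeV we have $F_2,F_4,F_6=0.630,\,0.228,\,0.0477$. The two terms of the numerator then contribute 0.15 and 0.12 to $\delta$. TABLE I shows the dependence on $T$ and $s_0$.

**TABLE I.** The correction $\delta$ from Eq. (34).

| $T$ (GeV) | 0.3 | 0.4 | 0.5 | 0.4 | 0.4 |
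|---|---|---|---|---|---|
| $s_0$ (GeV) | 1.3 | 1.3 | 1.3 | 1.15 | 1.45 |
| $\delta$ | 0.23 | 0.27 | 0.30 | 0.26 | 0.28 |

The errors from $T$, $s_0$, $\alpha_s$ and $f_{3\gamma}\omega_\gamma^V$ are 0.04, 0.02, 0.04 and 0.08. We allow 0.05 for higher orders in $\alpha_s$. We allow a further 0.08 for the dimension four terms of $N$, which is twice the size of the piece found in Section III C. Adding in quadrature and using $\Lambda_*=0.945$ GeV,

$$\delta=0.27\pm0.14,\qquad\beta=(0.77\pm0.15)\ {\rm GeV}^{-1}.\tag{35}$$

For the $\Xi_Q$ baryons we keep $\delta$ and raise $\Lambda_*$ by the mass difference $M_{\Xi_Q}-M_{\Lambda_Q}$ to 1.12 GeV. This gives $\beta=(0.65\pm0.13)$ GeV$^{-1}$.

## VI. The processes $\Lambda_{Q1}\to\Lambda_Q\gamma$ and $\Xi_{Q1}\to\Xi_Q\gamma$

### A. Finite heavy quark mass

For charm the two terms in (33) are comparable, so other $1/m_Q$ corrections could affect their balance. We estimate this at tree level with a spinless heavy quark, whose propagator is a phase times $G(x^2)$.

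Let $\Phi$ be the straight line phase for the total charge $e_l+e_Q$. Put $Y_\mu=\int_0^1dv\,v\,x_\nu F_{\nu\mu}(vx)$ and define $H(x^2)$ by $\partial_\mu H=G\,\partial_\mu P$. To first order in the field, the argument of Section III A gives the correlator

$$D_\mu(\Phi H)-iY_\mu\big[e_lPG-(e_l+e_Q)H\big].\tag{36}$$

The total derivative contributes only to longitudinal and single pole terms. The spectral density of $H$ is that of $PG$, weighted with the energy fraction $E_l/(E_l+E_Q)$ of the light quarks. Hence $d\propto e_l\langle E_Q\rangle-e_Q\langle E_l\rangle$.

Eq. (33) therefore keeps its form. The factor $\sigma$ acquires a dependence on $m_Q$, and $\Lambda_*$ is shifted by $(\mu_\pi^2-\langle{\bf k}^2\rangle)/2m_Q$. Here $\mu_\pi^2\simeq0.32$ GeV$^2$ is the mean kinetic parameter of the two levels [20]. For free light quarks $\langle{\bf k}^2\rangle=\frac37E_l^2\simeq0.4$ GeV$^2$. The shift is about $-0.03$ GeV for charm, and we include $\pm0.06$ GeV in the errors.

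### B. The decay widths

The ratio of the two $\Xi_c$ charge states does not depend on $\sigma$:

$$\frac{\Gamma(\Xi_c(2815)^+\to\Xi_c^+\gamma)}{\Gamma(\Xi_c(2815)^0\to\Xi_c^0\gamma)}\simeq\left[\frac{m_c\beta-2}{2(m_c\beta+1)}\right]^2=0.08^{+0.06}_{-0.04}.\tag{37}$$

The Belle results imply a ratio below about 0.25. Emission from the heavy quark alone would give unity.

The neutral width then yields

$$\sigma=1.13\pm0.18 .\tag{38}$$

This is close to the large $N_c$ value 1.2 used in [13]. It is far above the lowest order sum rule estimate 0.29 of [21], which would give a neutral width of only 21 keV.

The widths are collected in TABLE II. When (38) is used for $\Lambda_c$ or for bottom baryons, we assign an extra error of 20% to its flavor dependence. The column $\Gamma/\sigma^2$ is independent of this normalization.

**TABLE II.** Radiative decays to the ground state. The photon momentum $k$ is in MeV, $d/\sigma$ is in GeV$^{-1}$, and widths are in keV. Masses are from [1].

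| State | $k$ | $d/\sigma$ | $\Gamma/\sigma^2$ | $\Gamma$ | Ref. [9] | Ref. [4] | Belle [2] |
|---|---|---|---|---|---|---|---|
| $\Lambda_c(2595)$ | 288 | $-0.23\pm0.06$ | 10 | $13^{+12}_{-8}$ | 36 | 16 | |
| $\Lambda_c(2625)$ | 319 | $-0.23\pm0.06$ | 14 | $18^{+16}_{-11}$ | 48 | 21 | |
| $\Xi_c(2790)^+$ | 305 | $-0.27\pm0.05$ | 17 | $22^{+15}_{-11}$ | | | $<350$ |
| $\Xi_c(2815)^+$ | 327 | $-0.27\pm0.05$ | 21 | $27^{+18}_{-14}$ | | | $<80$ |
| $\Xi_c(2790)^0$ | 305 | $-0.92\pm0.09$ | 205 | $260^{+50}_{-75}$ | | | $\sim800\pm320$ |
| $\Xi_c(2815)^0$ | 328 | $-0.92\pm0.09$ | 252 | input | | | $320\pm45^{+45}_{-80}$ |
| $\Lambda_b(5912)$ | 285 | $0.33\pm0.05$ | 23 | $29^{+20}_{-15}$ | $\sim1$ | 90 | |
| $\Lambda_b(5920)$ | 293 | $0.33\pm0.05$ | 25 | $31^{+22}_{-16}$ | $\sim1$ | 119 | |
| $\Xi_b(6087)^0$ | 288 | $0.29\pm0.04$ | 18 | $23^{+16}_{-12}$ | | | |
| $\Xi_b(6095)^0$ | 296 | $0.29\pm0.04$ | 20 | $25^{+17}_{-13}$ | | | |
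| $\Xi_b(6100)^-$ | 295 | $-0.36\pm0.09$ | 32 | $40^{+33}_{-23}$ | | | |

The light and heavy quark terms partly cancel for $\Lambda_c$ and $\Xi_c^+$, and they add for $\Xi_c^0$ and $\Lambda_b$. This is the pattern found in constituent models. Our $\Lambda_b$ widths are about thirty times those of [9] and somewhat below the quark model values of 50 and 53 keV [7].

The total width of $\Lambda_c(2625)$ is below 0.52 MeV [1], so our central value corresponds to a branching ratio above 3%. If the two pion widths of the $\Lambda_b$ doublet are a few keV, as estimated in [10], then $\Lambda_b\gamma$ is its main decay mode.

## VII. Discussions

The identities (9) and (11) are exact in the heavy quark limit, and Eqs. (21) and (28) are exact at ${\cal O}(\alpha_s)$. The absence of a leading order selection rule follows from (9) without any duality assumption.

The value of $\beta$ has the usual status of a QCD sum rule result. It assumes duality, and that the observed doublet dominates the correlator below $s_0$. Only 5% of the perturbative term lies below $s_0$ at $T=0.4$ GeV. This is why we have used a ratio, which depends weakly on the threshold.

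The least certain input is the twist three term. Our weight $6u\bar u$ reduces it to one local matrix element. At the conventional point $u=\frac12$ it would depend on a derivative of the wave function. With the lowest conformal wave it would be $35/8$ times larger, giving $\delta\approx0.6$. We regard that choice as less reliable, since all the unknown higher conformal waves enter there, and we have not included it in the error of (35).

The dimension four terms of $N$, the $1/m_Q$ dependence of $\sigma$ and the $SU(3)$ breaking in $\delta$ have been estimated or neglected, not calculated. Heavy quark spin symmetry may be strongly broken for $\Lambda_c(2595)$ by the nearby $\Sigma_c\pi$ threshold, so the $\frac32^-$ states are the cleaner tests. We have not revisited the pionic or $\Sigma_Q\gamma$ couplings of [9].

In summary, the E1 decay of the lowest p-wave heavy baryon doublet to the ground state occurs in the leading order of the heavy quark expansion. Its sum rule, now known through ${\cal O}(\alpha_s)$, relates it to the semileptonic form factor and the binding energies. A measurement of $\Lambda_b(5920)\to\Lambda_b\gamma$ or $\Lambda_c(2625)\to\Lambda_c\gamma$, together with $\Lambda_b\to\Lambda_c(2625)\ell\bar\nu$ near zero recoil, would test Eq. (33) directly.
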